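\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\NP}{NP}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\divisor}{div}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\MI}{MI}
\newcommand{\an}{\mathrm{an}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\OO}{\mathscr{O}}

\begin{document}

\title[The height formula for hypersurfaces in toric varieties]{A short proof of the height formula for hypersurfaces in toric varieties}
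\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Gualdi expresses the height of a hypersurface in a toric variety, for adelic semipositive toric metrics, as a sum of mixed integrals. We deduce it, in full generality, from the formal properties of local heights, Jensen's formula and the degree formula for toric varieties. The formula for the height of the ambient variety, on which the original proof rests, is obtained along the way by slicing a canonical metric in one more dimension.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Maillot showed in \cite{Mail} that the canonical height of a hypersurface in a toric variety is essentially the Mahler measure of its equation. Heights of toric varieties themselves were expressed as integrals of concave functions by Philippon and Sombra for monomial embeddings \cite{PS}, and by Burgos Gil, Philippon and Sombra for all semipositive toric metrics \cite{BPS}. Their formula was extended to non-discrete valuations in \cite{GH} and to singular metrics in \cite{Per}. Gualdi \cite{Gua} joined the two lines of work by computing the height of an arbitrary hypersurface for arbitrary adelic semipositive toric metrics. His result is the starting point of the study of complete intersections in \cite{DHS} and \cite{GS}. The purpose of this note is to give it a simpler proof.

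\medskip

Let $K$ be an adelic field with product formula, with set of places $\mathfrak{M}$ and weights $n_v$. Let $X$ be a proper toric variety over $K$ of dimension $n$, with torus $\T=\spec K[M]$. A semipositive toric metric on a toric divisor is encoded at each place by a concave function on the polytope of the divisor, its \emph{roof function}. The metric is \emph{adelic} when almost all these functions vanish. A nonzero Laurent polynomial $f$ also gives a concave function at each place, the dual $\rho_{f,v}^\vee$ of its \emph{Ronkin function}, which lives on the Newton polytope of $f$. These notions and the \emph{mixed integral} $\MI_M$ are recalled below.

\begin{introtheorem}[{\cite[Theorem 5.12]{Gua}}]\label{main}
Let $Z$ be an effective cycle of pure codimension $1$ on $X$ all of whose components meet $\T$, and let $f\in K[M]$ be an equation of its restriction to $\T$. Let $\overline{D}_0,\dots,\overline{D}_{n-1}$ be toric divisors with adelic semipositive toric metrics and roof functions $\vartheta_{i,v}$. Then $Z$ is integrable with respect to them, and
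\[
h_{\overline{D}_0,\dots,\overline{D}_{n-1}}(Z)=\sum_{v\in\mathfrak{M}}n_v\MI_M\big(\vartheta_{0,v},\dots,\vartheta_{n-1,v},\rho_{f,v}^\vee\big).
\]
\end{introtheorem}

Gualdi's idea, which we keep, is to regard the Ronkin function as a metric, so that the height of $Z$ becomes a height of $X$. He then appeals to two of the principal theorems of \cite{BPS}. The first identifies the measure of a toric metric with a real Monge--Amp\`ere measure \cite[Theorem 4.8.11]{BPS}. It takes a curvature computation at archimedean places and the theory of toric schemes over valuation rings at the others. The second is the formula for the height of $X$ \cite[Theorem 5.2.5]{BPS}. It is derived from the first by induction on the dimension and an integration by parts formula for concave functions.

We use neither theorem. They are replaced by two observations.
\begin{enumerate}
\item \emph{The measure need not be computed.} Its invariance under translation by units already forces $\log|f|$ and $-\rho_{f,v}$ to have the same mean. This is Fubini's theorem at an archimedean place, and the bound on the number of roots of a polynomial at a non-archimedean one.
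\item \emph{Toric metrics are limits of slices of canonical metrics}, up to scaling. The region under a suitable piecewise affine roof function is a polytope, which defines a toric variety of dimension $n+1$ with an extra coordinate $z$. Its canonical metric restricts to the given metric on a fibre $z=t$, and to the canonical metric on the fibre $z=1$. One use of the induction formula, for the function $(z-t)/(z-1)$, turns the difference of the two local heights into the volume of the polytope.
\end{enumerate}
Thus no real Monge--Amp\`ere measure, toric scheme or induction over orbits occurs, and mixed integrals are used only through their definition. We obtain Gualdi's formula for the toric local height \cite[Theorem 5.9]{Gua} at the same time. No result of \cite{Gua} is used. From toric Arakelov geometry we need only the concavity of the function attached to a semipositive toric metric, which is already required to define the roof functions in Theorem \ref{main}.

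The second observation has several relatives. Polytopes of dimension $n+1$ appear in \cite{PS} in connection with Chow weights and mixed integrals. The associated varieties are Donaldson's toric test configurations \cite{Don}, and Mondal \cite{Mon} uses toric varieties of dimension $n+1$ to study refined Bernstein--Kushnirenko estimates. In K\"ahler geometry, the asymptotic slope of the energy along a test configuration is known to be an intersection number \cite{PRS,BHJ}. What we add is that for the canonical metric this relation is exact on each fibre and holds at every place, so that it proves the height formula. We have not seen this argument elsewhere.

\medskip

Section \ref{convex} contains the convex geometry, and section \ref{ronkin} the first observation. Section \ref{toric} lists the general facts on heights that we quote and carries out the second observation. Theorem \ref{main} is proved in section \ref{hyper}, and section \ref{example} shows the slicing in its simplest instance.

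\medskip

\noindent\textbf{Terminology and notations.} An \emph{adelic field with product formula} is a field $K$ with nontrivial absolute values $|\cdot|_v$ and weights $n_v>0$, for $v\in\mathfrak{M}$, such that every $\alpha\in K^*$ satisfies $|\alpha|_v=1$ for almost all $v$ and $\sum_v n_v\log|\alpha|_v=0$. Taking $\alpha=2$ in characteristic zero shows that only finitely many places are archimedean. In \cite{Gua} the other places are assumed to be discrete, which we shall not need. We write $\C_v$ for the completed algebraic closure of $K_v$, and $W^{\an}$ for the complex or Berkovich analytification of a variety $W$ over $\C_v$.

The lattice $M$ has rank $n$ and dual $N$, and volumes are normalized so that the ambient lattice has covolume $1$. Rational sections are nonzero and toric varieties are normal. For the geometry of toric varieties we follow \cite{Ful} and \cite{CLS}.

\section{Preliminaries on concave functions}\label{convex}

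In this section $\Delta$ is a lattice polytope in $M_\R$, of any dimension. The \emph{support function} of a polytope $P$ is $\Psi_P(u):=\min_{x\in P}\langle x,u\rangle$.

\subsection{Duality and mixed integrals}

Let $\mathcal{C}(\Delta)$ be the set of concave functions $\psi:N_\R\to\R$ such that $\psi-\Psi_\Delta$ is bounded. Legendre--Fenchel duality,
\[
\psi^\vee(x):=\inf_{u\in N_\R}\big(\langle x,u\rangle-\psi(u)\big),\qquad
\psi(u)=\min_{x\in\Delta}\big(\langle x,u\rangle-\psi^\vee(x)\big),
\]
is a bijection from $\mathcal{C}(\Delta)$ to the set of continuous concave functions on $\Delta$, and it turns sums into sup-convolutions \cite[Theorems 10.2, 12.2 and 16.4]{R}. By the two formulas, it preserves uniform distances and sends $\Psi_\Delta$ to $0$.

For $\psi_i\in\mathcal{C}(\Delta_i)$, $i=0,\dots,n$, the definition of the \emph{mixed integral} \cite{PS} can therefore be written as
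\begin{equation}\label{MI}
\MI_M(\psi_0^\vee,\dots,\psi_n^\vee)=\sum_{\emptyset\neq I\subseteq\{0,\dots,n\}}(-1)^{n+1-\#I}\int_{\Delta_I}\psi_I^\vee\,d\vol,
\end{equation}
where $\psi_I:=\sum_{i\in I}\psi_i$ and $\Delta_I:=\sum_{i\in I}\Delta_i$.

\subsection{Slices of support functions}

Fix a real number $\lambda>0$.

\begin{defn}
A \emph{polytope over $\Delta$} is a polytope $Q\subset M_\R\times\R$ with rational vertices such that $\Delta\times\{0\}\subseteq Q\subseteq\Delta\times\R_{\geq0}$. For such a polytope we set $\psi_Q(u):=\Psi_Q(u,-\lambda)$.
\end{defn}

Thus $Q=\{(x,y):x\in\Delta,\ 0\leq y\leq q(x)\}$ for a piecewise affine concave function $q$, and $\psi_Q$ is the element of $\mathcal{C}(\Delta)$ with dual $\lambda q$. In particular,
\begin{equation}\label{slices}
\int_\Delta\psi_Q^\vee\,d\vol=\lambda\vol(Q),\qquad\text{and}\qquad\Psi_Q(u,w)=\Psi_\Delta(u)\quad\text{for }w\geq0.
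\end{equation}

\begin{lemma}\label{approx}
Every $\psi\in\mathcal{C}(\Delta)$ with $\psi^\vee\geq0$ on $\Delta$ is a uniform limit of functions $\psi_Q$, with $Q$ a polytope over $\Delta$.
\end{lemma}

\begin{proof}
Given $\varepsilon>0$, triangulate $\Delta$ with rational vertices so finely that $\psi^\vee$ varies by at most $\varepsilon$ on each simplex. For each vertex $x$ choose a rational number $y_x\geq0$ with $\psi^\vee(x)-\varepsilon\leq\lambda y_x\leq\psi^\vee(x)$. Let $Q$ be the convex hull of the points $(x,0)$ and $(x,y_x)$. The concavity of $\psi^\vee$ and of $\psi_Q^\vee$ gives $\psi^\vee-2\varepsilon\leq\psi_Q^\vee\leq\psi^\vee$, so $|\psi-\psi_Q|\leq2\varepsilon$.
\end{proof}

\section{Ronkin functions and invariant measures}\label{ronkin}

In this section we work over $\C_v$ for a fixed place $v$, which is dropped from the notation. Let $f=\sum c_m\chi^m\in\C_v[M]$ be nonzero. The index $m$ always runs over the exponents with $c_m\neq0$, whose convex hull is the Newton polytope $\NP(f)$.

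\subsection{Ronkin functions}

The map $\trop:\T^{\an}\to N_\R$ is given by $\langle m,\trop(x)\rangle=-\log|\chi^m(x)|$. The group of \emph{units}
\[
\mathbb{S}:=\{a\in\T(\C_v):\trop(a)=0\}
\]
acts on $\T^{\an}$ by translation and preserves $\trop$. If $v$ is archimedean, $\mathbb{S}$ is a compact torus and its orbits are the fibres of $\trop$.

\begin{defn}
If $v$ is archimedean, the \emph{Ronkin function} $\rho_f$ sends $u\in N_\R$ to the mean of $-\log|f|$ on $\trop^{-1}(u)$, for the $\mathbb{S}$-invariant probability measure. Otherwise $\rho_f$ is the function
\[
f^{\trop}(u):=\min_m\big(\langle m,u\rangle-\log|c_m|\big).
\]
\end{defn}

\begin{lemma}\label{concave}
The function $\rho_f$ belongs to $\mathcal{C}(\NP(f))$.
\end{lemma}

\begin{proof}
This is clear for $f^{\trop}$, so let $v$ be archimedean. The concavity of $\rho_f$ is the classical convexity of the torus means of the plurisubharmonic function $\log|f|$, see \cite[Theorem 1]{PR}. By Mahler's inequalities \cite{Mah}, for a polynomial $P$ the mean of $\log|P|$ on $\mathbb{S}$ differs from the logarithm of the largest absolute value of a coefficient by an amount bounded in terms of the partial degrees. Applied to the translates of $f$, this shows that $\rho_f-f^{\trop}$ is bounded.
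\end{proof}

\subsection{Invariant measures}

The next statement takes the place of the explicit description of toric measures.

\begin{proposition}\label{average}
Let $\mu$ be a finite positive Borel measure on $\T^{\an}$ which is invariant under $\mathbb{S}$. Then the function $F:=\log|f|+\rho_f\circ\trop$ satisfies $\int F\,d\mu=0$.
\end{proposition}

\begin{proof}
Let $v$ be archimedean. Then $F$ is bounded above, by Lemma \ref{concave}, and has mean zero on every orbit of $\mathbb{S}$. Invariance and Fubini's theorem give
\[
\int F\,d\mu=\int\Big(\int_{\mathbb{S}}F(ax)\,da\Big)d\mu(x)=0.
\]

Let $v$ be non-archimedean. We show that the open set $B:=\{F\neq0\}$ has measure zero. Choose $\nu\in N$ such that the integers $\langle m,\nu\rangle$ are distinct, and let $r$ be the largest minus the smallest of them. For $b\in\C_v$ with $|b|=1$, the point $b^\nu$ lies in $\mathbb{S}$, and for $x\in\T^{\an}$ we have
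\[
|f(b^\nu x)|=\Big|\sum_m c_m\chi^m(x)\,b^{\langle m,\nu\rangle}\Big|.
\]
The sum is a Laurent polynomial in $b$ over the valued field $\mathscr{H}(x)$. Its largest coefficient has absolute value $e^{-\rho_f(\trop(x))}$. Divide by this coefficient and pass to the residue field. The result is a nonzero Laurent polynomial with at most $r$ nonzero roots, and $b^\nu x\in B$ exactly when the residue of $b$ is one of them.

The residue field of $\C_v$ is infinite, so for every $k$ there are $b_1,\dots,b_k$ of absolute value $1$ with distinct residues. The sets $b_j^{-\nu}B$ all have measure $\mu(B)$, and no point lies in more than $r$ of them. Hence $k\,\mu(B)\leq r\,\mu(\T^{\an})$ for every $k$, and $\mu(B)=0$.
\end{proof}

\section{Heights of toric varieties}\label{toric}

We first state what we use about heights on general varieties. We then compute the local height of a toric variety.

\subsection{Local and global heights}\label{general}

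Let $W$ be a projective variety over $\C_v$. All metrics are semipositive in the sense of \cite[\S1.4]{BPS}, and a rational section is always considered together with its metrized line bundle. Sections $s_0,\dots,s_d$ \emph{meet properly} a $d$-dimensional cycle $Z$ if any $j$ of the supports $|\divisor(s_i)|$ cut $|Z|$ in a set which is empty or of pure dimension $d-j$. The local height $h_v(Z;s_0,\dots,s_d)$ is defined for such families and more generally, by \cite{Gub}, whenever
\[
|Z|\cap|\divisor(s_0)|\cap\dots\cap|\divisor(s_d)|=\emptyset.
\]
The following properties are standard. For (H1) and (H2) see \cite[\S3, \S9 and Theorem 10.6]{Gub}. For (H3) and (H4) see \cite{CL}, \cite[Th\'eor\`eme 4.1]{CT}, \cite[\S1.4]{BPS} and \cite[\S1.3 and Theorem 1.4.3]{GH}.

\begin{itemize}
\item[(H1)] The local height is linear in $Z$, and symmetric and multilinear in the sections. For a morphism $\varphi$ one has $h_v(\varphi_*Z;s_0,\dots,s_d)=h_v(Z;\varphi^*s_0,\dots,\varphi^*s_d)$.

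\item[(H2)] Let $g$ be a rational function, seen as a section of the trivial bundle with the trivial metric. Then
\[
h_v(Z;s_0,\dots,s_{d-1},g)=-\sum_j k_j\log|g(P_j)|_v,
\]
where $\sum k_jP_j$ is any zero-cycle representing the intersection product $\divisor(s_0)\cdots\divisor(s_{d-1})\cdot Z$ on $|Z|\cap\bigcap_{i<d}|\divisor(s_i)|$.

\item[(H3)] Let $d=\dim W$. Metrized line bundles $\overline{L}_0,\dots,\overline{L}_{d-1}$ define a positive measure $\mu=c_1(\overline{L}_0)\wedge\dots\wedge c_1(\overline{L}_{d-1})$ on $W^{\an}$. It is multilinear in the $\overline{L}_i$, has total mass $\deg_{L_0,\dots,L_{d-1}}(W)$, and gives no mass to proper Zariski closed subsets. If $\varphi:W'\to W$ is finite and surjective, the measure of the $\varphi^*\overline{L}_i$ has direct image $\deg(\varphi)\,\mu$.

\item[(H4)] (Induction formula.) With this notation, if $s_i$ is a section of $\overline{L}_i$ for $i=0,\dots,d$, then
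\[
h_v(W;s_0,\dots,s_d)=h_v(\divisor(s_d);s_0,\dots,s_{d-1})-\int\log\|s_d\|\,d\mu.
\]
\end{itemize}

We use (H4) only when $s_0,\dots,s_{d-1}$ meet $\divisor(s_d)$ properly. This case reduces to the usual one, in which $s_0,\dots,s_d$ meet $W$ properly: by (H1) and (H2), replacing $s_0,\dots,s_{d-1}$ one at a time with general sections changes both local heights by the same amount.

Two familiar consequences will be needed. The first follows from (H4) and symmetry. The second follows from (H1) and (H2), on passing from each family to a common general one, one section at a time.

\begin{itemize}
\item[(H5)] Multiplying one of the metrics by $e^{-\phi}$ adds $\int\phi\,d\mu$ to $h_v(W;s_0,\dots,s_d)$, where $\mu$ is the measure of the other $d$ metrized line bundles.

\item[(H6)] The local heights of $Z$ for two families of sections of the same metrized line bundles, both meeting $Z$ properly, differ by $\log|\alpha|_v$ with $\alpha$ independent of the metrics. If the variety, the cycle and the sections are defined over $K$, then $\alpha\in K^*$ and it is also independent of $v$.
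\end{itemize}

Finally, consider a proper variety over $K$ with line bundles metrized at every place. A subvariety is \emph{integrable} if it has a projective birational model, and sections meeting this model properly, for which almost all local heights vanish. Its \emph{global height} is then $\sum_vn_vh_v$. By (H1), (H6) and the product formula, any model and any such sections may be used. Both notions extend to cycles component by component.

\subsection{Toric metrics}

For the rest of this section, $X$ is a smooth projective toric variety with fan $\Sigma$ and torus $\T$. A lattice polytope $\Delta$ is \emph{compatible} with $\Sigma$ if $\Psi_\Delta$ is linear on every cone. Any complete fan has a smooth projective refinement compatible with finitely many given lattice polytopes \cite[Theorems 6.1.18 and 11.1.9]{CLS}.

A compatible polytope defines a toric divisor $D_\Delta$, with equation $\chi^{-m}$ on the chart of a cone on which $\Psi_\Delta=m$. Let $s_\Delta$ be the rational section of $\OO(D_\Delta)$ with divisor $D_\Delta$ given by the function $1$. The sections $\chi^ms_\Delta$ with $m\in\Delta\cap M$ generate $\OO(D_\Delta)$, and
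\begin{equation}\label{degree}
\deg_{D_\Delta}(X)=n!\vol(\Delta),
\end{equation}
see \cite[\S3.4 and \S5.3]{Ful}.

The toric divisors with a semipositive toric metric at $v$ are the divisors $D_\Delta$ with a metric of the form
\[
\log\|s_\Delta\|=\psi\circ\trop\quad\text{on }\T^{\an},\qquad\psi\in\mathcal{C}(\Delta),
\]
see \cite[Theorem 4.8.1]{BPS} and \cite[Theorem 2.5.8]{GH}. The \emph{roof function} of this metric is $\psi^\vee$. The \emph{canonical metric} is the one with $\psi=\Psi_\Delta$. We write $h_v^{\can}$ for a local height in which all metrics have been replaced by the canonical ones.

\begin{rem}
That every $\psi\in\mathcal{C}(\Delta)$ gives a semipositive metric also follows from Lemma \ref{approx}. Take $\lambda=\log|t|_v$ with $t\in K$. If $Q$ is a lattice polytope over $\Delta$, the metric of $\psi_Q$ is the pull-back of the standard maximum metric on $\OO(1)$ by the morphism with coordinates $t^j\chi^m$, where $(m,j)$ runs over the vertices of $Q$. Semipositivity passes to roots, constant multiples and uniform limits of metrics.
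\end{rem}

\subsection{Translations and squaring}

All we need to know about toric measures and canonical heights comes from two symmetries. Translation by a unit is an automorphism of $X_{\C_v}$ preserving each toric divisor and each toric metric. Squaring on $\T$ extends to a finite endomorphism $[2]$ of $X$, of degree $2^n$, with $\trop\circ[2]=2\trop$. Since $\Psi_\Delta(2u)=2\Psi_\Delta(u)$, it satisfies
\begin{equation}\label{square}
[2]^*\overline{D}_\Delta^{\can}=2\overline{D}_\Delta^{\can}.
\end{equation}
The way we use \eqref{square} is the standard one for canonical heights and goes back to Tate.

\begin{proposition}\label{measure}
Let $\mu$ be the measure of $n$ toric divisors $D_0,\dots,D_{n-1}$ with semipositive toric metrics at $v$, and let $f\in\C_v[M]$ be nonzero.
\begin{enumerate}
\item One has $\int(\log|f|+\rho_f\circ\trop)\,d\mu=0$.
\item If the metrics are canonical, then $\mu$ is concentrated on $\trop^{-1}(0)$ and
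\[
\int\log|f|\,d\mu=-\deg_{D_0,\dots,D_{n-1}}(X)\,\rho_f(0).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
By (H3), $\mu$ is concentrated on $\T^{\an}$ and invariant under $\mathbb{S}$, so (1) is Proposition \ref{average}. In the canonical case, (H3) and \eqref{square} give $[2]_*(2^n\mu)=2^n\mu$. The finite measure $\trop_*\mu$ thus gives the same mass to all the balls with centre $0$ and radius $2^k$, $k\in\mathbb{Z}$. It is therefore concentrated at $0$, and (2) follows from (1).
\end{proof}

\begin{proposition}\label{tate}
Let $s_i$ be rational sections of $\OO(D_{\Delta_i})$, for $i=0,\dots,n$, defined over $K$ and meeting $X$ properly. There is $\alpha\in K^*$ such that
\[
h_v^{\can}(X;s_0,\dots,s_n)=2^{-n}\log|\alpha|_v\qquad\text{for every }v\in\mathfrak{M}.
\]
\end{proposition}

\begin{proof}
Call the left hand side $a_v$. By \eqref{square}, $(s_i^{\otimes2})_i$ and $([2]^*s_i)_i$ are families of sections of the same metrized line bundles, and both meet $X$ properly. By (H1) they give the local heights $2^{n+1}a_v$ and $2^na_v$. Now apply (H6).
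\end{proof}

\subsection{Toric local heights}

Given semipositive toric metrics at $v$, the \emph{toric local height} of a cycle $Z$ is
\[
h_v^{\tor}(Z):=h_v(Z;s_0,\dots,s_d)-h_v^{\can}(Z;s_0,\dots,s_d)
\]
for any sections meeting $Z$ properly. By (H6) it does not depend on them. The following formula is due to Burgos Gil, Philippon and Sombra \cite[Corollary 5.1.9]{BPS}, and to Gubler and Hertel \cite{GH} for non-discrete valuations. We prove it by slicing.

\begin{theorem}\label{ambient}
For the metrics given by $\psi_i\in\mathcal{C}(\Delta_i)$, with $\Delta_0,\dots,\Delta_n$ compatible with $\Sigma$, one has
\[
h_v^{\tor}(X)=\MI_M(\psi_0^\vee,\dots,\psi_n^\vee).
\]
\end{theorem}

\begin{proof}
We work over $\C_v$. Choose $t$ with $|t|>1$ and put $\lambda:=\log|t|$.

\smallskip
\emph{Reduction to a polytope.} The left hand side is a function $H(\psi_0,\dots,\psi_n)$ which, by (H1), is symmetric and additive in each entry. By polarization and \eqref{MI}, it suffices to prove
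\begin{equation}\label{diagonal}
H(\psi,\dots,\psi)=(n+1)!\int_\Delta\psi^\vee\,d\vol
\end{equation}
for every compatible $\Delta$ and $\psi\in\mathcal{C}(\Delta)$. By (H5), both sides are continuous under uniform convergence of $\psi$. By (H5) and \eqref{degree}, subtracting a constant $c$ from $\psi$ adds $(n+1)!\,c\vol(\Delta)$ to both. Multiplying $\psi$ and $\Delta$ by a positive integer $k$ multiplies both by $k^{n+1}$. So we may assume first that $\psi^\vee\geq0$, then that $\psi=\psi_Q$ for a polytope $Q$ over $\Delta$ by Lemma \ref{approx}, and finally that $Q$ is a lattice polytope.

\smallskip
\emph{Two fibres.} Take a smooth projective refinement of the fan of $X\times\mathbb{P}^1$ which is compatible with $Q$. It gives a toric variety $Y$ with torus $\T\times\mathbb{G}_m$ and morphisms
\[
p:Y\to X,\qquad z:Y\to\mathbb{P}^1.
\]
Equip the divisor $D_Q$ on $Y$ with its canonical metric. For $c\in\C_v^*$, let $Y_c$ be the closure of $\T\times\{c\}$, which $p$ maps birationally onto $X$. No invariant prime divisor of $Y$ lies in the fibre $z^{-1}(c)$, so the rational function
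\[
g:=\frac{z-t}{z-1}\qquad\text{has}\qquad\divisor(g)=Y_t-Y_1.
\]

The open set $U:=\{z\neq\infty\}$ corresponds to the cones contained in $N_\R\times\R_{\geq0}$. Hence $D_Q=p^*D_\Delta$ on $U$, by \eqref{slices}. On $\T\times\{c\}$ the metric of $D_Q$ is given by the function $\Psi_Q(\,\cdot\,,-\log|c|)$, which is $\psi$ for $c=t$ and $\Psi_\Delta$ for $c=1$. By continuity, this metric restricts on $Y_t$ to the pull-back of the metric of $\psi$, and on $Y_1$ to the pull-back of the canonical metric.

As $\OO(D_\Delta)$ is globally generated, general global sections $s_0,\dots,s_n$ of it meet $X$ properly, and their pull-backs meet $Y_t$ and $Y_1$ properly. Let $\tilde{s}_i$ be the rational section of $\OO(D_Q)$ which equals $p^*s_i$ on $U$. Then (H1) gives
\begin{equation}\label{fibres}
H(\psi,\dots,\psi)=h_v(Y_t-Y_1;\tilde{s}_0,\dots,\tilde{s}_n).
\end{equation}

\smallskip
\emph{The induction formula.} On $U$ the sections $\tilde{s}_i$ are regular and have no common zero. So the intersection of the supports of their divisors lies in $\{z=\infty\}$, where $g$ is regular and equal to $1$. It follows that $h_v(Y;\tilde{s}_0,\dots,\tilde{s}_n,g)$ is defined, and that it vanishes by (H2). Thus (H4) turns \eqref{fibres} into
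\[
H(\psi,\dots,\psi)=\int_{Y^{\an}}\big(\log|z-t|-\log|z-1|\big)\,c_1\big(\overline{D}_Q^{\can}\big)^{\wedge(n+1)}.
\]
Now $-\rho_{z-c}(0)=\log\max(1,|c|)$, by Jensen's formula if $v$ is archimedean and by definition otherwise. Applying Proposition \ref{measure}(2) and \eqref{degree} on $Y$, we find
\[
H(\psi,\dots,\psi)=\lambda\deg_{D_Q}(Y)=(n+1)!\,\lambda\vol(Q).
\]
By \eqref{slices}, this is \eqref{diagonal}.
\end{proof}

\section{Heights of hypersurfaces}\label{hyper}

Let $X$, $Z$, $f=\sum c_m\chi^m$ and $\overline{D}_0,\dots,\overline{D}_{n-1}$ be as in Theorem \ref{main}. Refine the fan, pull back the metrized divisors and replace $Z$ by its strict transform. This changes neither $f$ nor the roof functions, and it replaces each component of $Z$ by a birational model. So integrability and heights are unaffected, and we may assume that $X$ is smooth and projective and that $\NP(f)$ is compatible with its fan.

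\subsection{Local heights}

Consider the section $s_n:=f\,s_{\NP(f)}$ of $\OO(D_{\NP(f)})$.

\begin{lemma}\label{section}
The divisor of $s_n$ is $Z$.
\end{lemma}

\begin{proof}
This holds on $\T$ by the choice of $f$. Let $\tau$ be a ray of the fan, and let $m_0$ be an exponent of $f$ with $\Psi_{\NP(f)}=m_0$ on $\tau$. On the chart $\spec K[\tau^\vee\cap M]$, the section $s_n$ is given by the regular function $\chi^{-m_0}f$. The restriction of this function to the boundary divisor $\spec K[\tau^\perp\cap M]$ has constant term $c_{m_0}\neq0$. So $\divisor(s_n)$ has no component in the boundary.
\end{proof}

Following Gualdi, we equip $D_{\NP(f)}$ at each place $v$ with the metric given by the Ronkin function $\rho_{f,v}$. Lemma \ref{concave} allows this. Choose sections $s_i$ of $\OO(D_i)$ over $K$, for $i<n$, such that $s_0,\dots,s_n$ meet $X$ properly.

\begin{theorem}\label{local}
For every place $v$,
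\begin{equation}\label{localformula}
h_v(Z;s_0,\dots,s_{n-1})=\MI_M\big(\vartheta_{0,v},\dots,\vartheta_{n-1,v},\rho_{f,v}^\vee\big)+h_v^{\can}(X;s_0,\dots,s_n).
\end{equation}
Moreover,
\[
h_v^{\tor}(Z)=\MI_M\big(\vartheta_{0,v},\dots,\vartheta_{n-1,v},\rho_{f,v}^\vee\big)+\deg_{D_0,\dots,D_{n-1}}(X)\,\rho_{f,v}(0).
\]
\end{theorem}

\begin{proof}
On $\T^{\an}$ we have $\log\|s_n\|=\log|f|+\rho_{f,v}\circ\trop$. By Proposition \ref{measure}(1) the integral in (H4) vanishes, so Lemma \ref{section} gives
\[
h_v(Z;s_0,\dots,s_{n-1})=h_v(X;s_0,\dots,s_n).
\]
Formula \eqref{localformula} now follows from Theorem \ref{ambient}.

For the canonical metrics we have instead $\log\|s_n\|=\log|f|$ on $\trop^{-1}(0)$. So (H4) and Proposition \ref{measure}(2) give
\[
h_v^{\can}(Z;s_0,\dots,s_{n-1})=h_v^{\can}(X;s_0,\dots,s_n)-\deg_{D_0,\dots,D_{n-1}}(X)\,\rho_{f,v}(0).
\]
Subtracting this from \eqref{localformula} proves the second formula.
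\end{proof}

\subsection{Global heights}

It remains to sum over the places.

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{localformula} and Proposition \ref{tate}, there is $\alpha\in K^*$ such that, for every $v$,
\[
h_v(Z;s_0,\dots,s_{n-1})=\MI_M\big(\vartheta_{0,v},\dots,\vartheta_{n-1,v},\rho_{f,v}^\vee\big)+2^{-n}\log|\alpha|_v.
\]
Almost every place is non-archimedean, has $\vartheta_{i,v}=0$ for all $i$, and gives absolute value $1$ to $\alpha$ and to the nonzero coefficients of $f$. At such a place $\rho_{f,v}=\Psi_{\NP(f)}$, every integrand in \eqref{MI} is zero, and the local height vanishes. Applied to each component of $Z$, with its own equation, this shows that $Z$ is integrable. Multiplying the displayed equality by $n_v$ and summing over $v$ gives the stated height, since the terms in $\alpha$ cancel by the product formula.
\end{proof}

\section{An example}\label{example}

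Let $X=\mathbb{P}^1$ with coordinate $x$, let $\Delta=[0,1]$, and let $Q$ be the triangle with vertices $(0,0)$, $(1,0)$ and $(1,1)$. The metric of $\psi_Q$ is $\|s_\Delta\|=1/\max(1,|tx|)$.

In the proof of Theorem \ref{ambient}, one can take for $Y$ the plane with homogeneous coordinates $(1:x:xz)$, blown up at $(1:0:0)$ and $(0:0:1)$. The fibres $Y_c$ are lines through the first point. The sections $1$ and $x$, seen on $Y$, vanish together exactly on the exceptional curve over the second point. They do not meet $Y$ properly, but $g=1$ on this curve, which is all that (H2) requires.

The proof gives $h_v^{\tor}(\mathbb{P}^1)=2\log|t|\,\vol(Q)=\log|t|$. This can be checked directly. The metric is the pull-back of the canonical one by $x\mapsto tx$, and the sections $1$ and $x$ are the pull-backs of $1$ and $x/t$. By (H4), dividing a section by $t$ adds $\log|t|$ to the local height.

\end{document}
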